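\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The weak monotone rearrangement via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backhoff-Veraguas, Beiglb\"ock and Pammer showed that a single increasing
$1$-Lipschitz map solves every convex barycentric transport problem between two
given measures on the line. They characterized this map by maximality in the
convex order and by a condition on its slope.

We give a short proof of these results, assuming only first moments. The map is
constructed from the maximizers of a function of one real variable, and its
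properties follow from the triangle inequality and its equality case.
\end{abstract}

\maketitle

\section{Introduction}

The weak transport costs of Gozlan, Roberto, Samson and Tetali \cite{GRST} come
from the study of concentration of measure. The barycentric ones amount to
projecting a measure onto the set of measures that lie below another one in the
convex order. Such projections are used for transport-entropy inequalities
\cite{GRSST} and in the numerics of martingale transport \cite{ACJ}. Their geometry
on the line was determined by Backhoff-Veraguas, Beiglb\"ock and Pammer \cite{BBP},
and this note gives an elementary proof of their result.

\subsection{Setting and main results}

Fix $\mu,\nu\in\mathcal P_1(\R)$. For convex $\theta\colon\R\to\R$ let
$W_\theta(\mu,\eta):=\inf\{\E\,\theta(X-Y):X\sim\mu,\ Y\sim\eta\}$, and consider
\begin{equation}\label{eq:V}
 V_\theta(\mu,\nu):=\inf_{\eta\le_c\nu}W_\theta(\mu,\eta).
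\end{equation}
Here $\eta\le_c\nu$ means that $\int\varphi\,d\eta\le\int\varphi\,d\nu$ for every
convex $\varphi$. Throughout, measures belong to $\mathcal P_1(\R)$, so these
integrals exist in $(-\infty,\infty]$, and ``increasing'' means non-decreasing.

\begin{definition}
A \emph{monotone contraction} is an increasing $1$-Lipschitz map
$S\colon\R\to\R$; equivalently, both $S$ and $\id-S$ are increasing. It is
\emph{admissible} if $S(\mu)\le_c\nu$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{BBP}}]\label{thm:main}
Some admissible map $T$ satisfies $S(\mu)\le_c T(\mu)$ for all admissible $S$, and
this maximality determines $T$ up to a $\mu$-null set.

For every convex $\theta$, the measure $T(\mu)$ attains the infimum in
\eqref{eq:V}. No other measure does if $\theta$ is strictly convex and
$V_\theta(\mu,\nu)<\infty$.
\end{theorem}

The map $T$ is the \emph{weak monotone rearrangement}. Its geometric description
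uses the potential $u_\eta(y):=\int|x-y|\,\eta(dx)$ and the classical criterion
\begin{equation}\label{eq:order}
 \eta\le_c\nu\iff u_\eta\le u_\nu\ \text{ on }\R,
\end{equation}
see for instance \cite[Section 4]{BJ}. If $\eta\le_c\nu$, the components of the
open set $\{u_\eta<u_\nu\}$ are the \emph{irreducible intervals} of $(\eta,\nu)$.

\begin{theorem}[{\cite[Theorem 1.3]{BBP}}]\label{thm:slope}
The weak monotone rearrangement has an admissible version $T$ with slope $1$ on
$T^{-1}(I)$ for every irreducible interval $I$ of $(T(\mu),\nu)$.

Conversely, let $S$ be admissible, and let $\id-S$ be $\mu$-a.s.\ constant on
$S^{-1}(I)$ for every irreducible interval $I$ of $(S(\mu),\nu)$. Then $S=T$
$\mu$-a.s.
\end{theorem}

The slope condition can be read pointwise or $\mu$-almost surely, and we have
stated each direction in its stronger form. The choice of version matters: for
$\mu=\frac12(\delta_{-2}+\delta_2)$ and
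$\nu=\frac14(\delta_{-2}+2\delta_0+\delta_2)$, the map $x\mapsto x/2$ is
admissible and maximal.

\subsection{Conjugate potentials}

For $v\colon\R\to\R$ define
\[
 v^\circ(z):=\sup_{y\in\R}\,\{u_\mu(y+z)-v(y)\}.
\]
All the conjugates that we use will be finite. Directly from the definition,
\begin{equation}\label{eq:galois}
 v_1\le v_2\ \Longrightarrow\ v_2^\circ\le v_1^\circ,
 \qquad\qquad v^{\circ\circ}\le v.
\end{equation}
Both theorems rest on the following construction.

\begin{theorem}\label{thm:construction}
There is a monotone contraction $T$ such that, with $D:=\id-T$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u_{D(\mu)}=u_\nu^\circ$ and $u_{T(\mu)}=u_\nu^{\circ\circ}$;
\item if $D(x)<D(x')$, then $u_{T(\mu)}(y)=u_\nu(y)$ for some $y\in[T(x),T(x')]$.
\end{enumerate}
\end{theorem}

The map is explicit: $D$ is the generalized inverse of $z\mapsto z+g(z)$, where
$g(z)$ is the first point of $[-\infty,\infty]$ at which the supremum
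$u_\nu^\circ(z)$ is attained. Given (i), the admissibility, maximality and
optimality of $T$ take one line each.

\subsection{Connection with earlier proofs}

The proof in \cite{BBP} obtains the slope condition from the monotonicity
principle of \cite{BBP18} and an analysis of martingale couplings. Its sufficiency
is proved with Shu's dual optimizers \cite{Shu}, approximations of the map and of
the cost, and a stability theorem. Maximality then requires lattice operations on
maps.

That one measure is optimal for all costs goes back to Gozlan, Roberto, Samson,
Shu and Tetali \cite{GRSST}, who project onto a permutahedron and pass to the
limit. The idea of minimizing the displacement $X-Y$ in the convex order is taken
from their discrete argument. Approaches by duality, which also apply in higher
dimensions, are found in \cite{GJ,BPRS}.

The closest work, and the most direct earlier route that we know, is that of
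Alfonsi, Corbetta and Jourdain \cite[Section 2.2]{ACJ}; see also \cite{KKN} for the
quadratic cost. They show that the optimizer has quantile function
$F_\mu^{-1}-\psi'$, where $\psi$ is the convex hull of
$G(p):=\int_0^p(F_\mu^{-1}-F_\nu^{-1})$. Maximality can be read off this formula,
and the necessity of the slope condition is also theirs
\cite[Proposition 3.12]{ACJ17}. Their proof of optimality concerns power costs
under the corresponding moment assumptions. It uses the existence and uniqueness
of a minimizer, a perturbation of competitors, a lemma on convex hulls of
differences of convex functions, and infima in the convex order. A Legendre
transform gives $u_\nu^\circ(z)=\max_{p\in[0,1]}\{(2p-1)z-2G(p)+G(1)\}$, so
Theorem~\ref{thm:construction}(i) is a dual form of their formula. The single
level $z=0$ corresponds to the cost $\theta=|\cdot|$, which Bayraktar and Norgilas
\cite{BN} analyze by means of potentials.

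What we contribute is the proof, which needs none of the steps just listed. It
treats all convex costs at once. It also works with the potentials that define the
irreducible intervals, so both directions of Theorem~\ref{thm:slope} reduce to
equality in the triangle inequality. Besides \eqref{eq:order}, the proofs of
Theorems~\ref{thm:main} and~\ref{thm:slope} quote only the existence of an optimal
coupling for $W_\theta$, and this only for uniqueness.

The devices we use are classical, and we prove what we need of them. The function
$v^\circ$ is a deconvolution in the sense of convex analysis \cite{HU}.
Lemma~\ref{lem:triangle} is the familiar stop-loss bound for sums, cf.\ \cite{MN}.
The monotonicity of $g$ is Topkis' argument \cite{Topkis}, the passage from $g$ to
$D$ is Minty's parametrization \cite{Minty}, and we differentiate $u_\nu^\circ$ as
in the envelope theorem.

\subsection{The reverse problem}

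As a by-product, the same construction solves the problem of \cite{ACJ17} in which
$\nu$ is projected onto the measures above $\mu$.

\begin{theorem}[{\cite[Theorem 1.4]{BBP}}]\label{thm:reverse}
Among the measures $\eta\ge_c\mu$ that some monotone contraction maps onto $\nu$,
there is a least one $\nu^*$ in the convex order. For convex $\theta$,
\[
 \inf_{\eta\ge_c\mu}W_\theta(\eta,\nu)=W_\theta(\nu^*,\nu)=V_\theta(\mu,\nu),
\]
and $\nu^*$ is the only minimizer if $\theta$ is strictly convex and this value is
finite. An admissible version of the weak monotone rearrangement maps $\nu^*$ onto
$\nu$ and has slope $1$ on every irreducible interval of $(\mu,\nu^*)$.
\end{theorem}

\section{The triangle inequality for potentials}

Write $m_\eta$ for the mean of $\eta$, set $m:=m_\mu-m_\nu$, and let $u_Y$ be the
potential of the law of $Y$. The function $u_\eta$ is convex, and by dominated
convergence
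\begin{gather}
 \partial u_\eta(y)=\big[\,2\eta((-\infty,y))-1,\ 2\eta((-\infty,y])-1\,\big],
 \label{eq:subgradient}\\
 u_\eta(y)-|y-m_\eta|\to0\quad\text{as }|y|\to\infty.
 \label{eq:asymptote}
\end{gather}

\begin{lemma}\label{lem:triangle}
For integrable random variables $Y,Z$ and $y,z\in\R$,
\[
 u_{Y+Z}(y+z)\le u_Y(y)+u_Z(z),
\]
with equality if and only if $(Y-y)(Z-z)\ge0$ a.s. In particular, for every
monotone contraction $S$, every $\eta$ and every $x\in\R$,
\begin{equation}\label{eq:split}
 u_\eta(x)=u_{S(\eta)}(S(x))+u_{(\id-S)(\eta)}(x-S(x)).
\end{equation}
\end{lemma}

\begin{proof}
We have $|a+b|\le|a|+|b|$, with equality exactly when $ab\ge0$. Take $a=Y-y$ and
$b=Z-z$, and integrate. Equality holds in \eqref{eq:split} because $S$ and $\id-S$
are both increasing.
\end{proof}

\begin{lemma}\label{lem:conjugate}
Let $X\sim\mu$, let $Y$ be integrable and put $Z:=X-Y$. Then
\begin{equation}\label{eq:sandwich}
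 |z-\E Z|\le u_Y^\circ(z)\le u_Z(z),\qquad z\in\R.
\end{equation}
If $Y=S(X)$ for a monotone contraction $S$, then $u_Y^\circ=u_Z$ and
$u_Z^\circ=u_Y$.
\end{lemma}

\begin{proof}
For the lower bound let $y\to\pm\infty$ in the definition of $u_Y^\circ$ and use
\eqref{eq:asymptote}. The upper bound is Lemma~\ref{lem:triangle}.

Let $Y=S(X)$. If $z=x-S(x)$ for some $x$, then the upper bound is attained, by
\eqref{eq:split}. Otherwise the interval $(\id-S)(\R)$ lies on one side of $z$, so
the two bounds coincide. Hence $u_Y^\circ=u_Z$. Replacing $S$ by $\id-S$ gives
$u_Z^\circ=u_Y$.
\end{proof}

\section{Construction of the map}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
\emph{Step 1: the maximizers increase.}
By \eqref{eq:asymptote}, the function
\[
 f_z(y):=u_\mu(y+z)-u_\nu(y)
\]
extends continuously to $[-\infty,\infty]$, with $f_z(\pm\infty)=\pm(z-m)$. Let
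$g(z)\in[-\infty,\infty]$ be its smallest maximizer, so that
$u_\nu^\circ(z)=f_z(g(z))$. If $z<z'$, then $f_{z'}-f_z$ is increasing, since
$u_\mu$ is convex. For $y<g(z)$ this gives
\[
 f_{z'}(g(z))-f_{z'}(y)\ge f_z(g(z))-f_z(y)>0,
\]
so $g(z')\ge g(z)$. Comparing $f_z(-\infty)$ with $f_z(\infty)$ shows that
$g(z)>-\infty$ for $z>m$ and $g(z)<\infty$ for $z<m$. Thus $z+g(z)\to\pm\infty$ as
$z\to\pm\infty$.

\smallskip
\emph{Step 2: the map.} By Step 1 we may define real-valued functions
\begin{equation}\label{eq:T}
 D(x):=\sup\{z\in\R: z+g(z)<x\},\qquad T(x):=x-D(x).
\end{equation}
They satisfy
\begin{equation}\label{eq:switch}
 D(x)>z\ \Longrightarrow\ T(x)\ge g(z),\qquad\quad
 D(x)<z\ \Longrightarrow\ T(x)\le g(z).
\end{equation}
Indeed, $z<z'<D(x)$ implies $g(z)\le g(z')<x-z'$, while $D(x)<z'<z$ implies
$g(z)\ge g(z')\ge x-z'$; now let $z'\to D(x)$.

Clearly $D$ is increasing. So is $T$: for $x<x'$, either $D(x)=D(x')$ and
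$T(x)<T(x')$, or there is $z\in(D(x),D(x'))$ and $T(x)\le g(z)\le T(x')$. Hence
$T$ is a monotone contraction.

\smallskip
\emph{Step 3: proof of} (i).
Fix $z$ and put $s:=2\mu(\{x:x\le z+g(z)\})-1$. This is a subgradient at $z$ of the
convex function $z'\mapsto f_{z'}(g(z))$, by \eqref{eq:subgradient} if $g(z)$ is
finite and trivially otherwise. That function lies below $u_\nu^\circ$ and touches
it at $z$, so $s\in\partial u_\nu^\circ(z)$. On the other hand, \eqref{eq:switch}
gives
\[
 \{D<z\}\subseteq\{x:x\le z+g(z)\}\subseteq\{D\le z\},
\]
so $s\in\partial u_{D(\mu)}(z)$ by \eqref{eq:subgradient}. The finite convex
functions $u_\nu^\circ$ and $u_{D(\mu)}$ share a subgradient at every point, and
therefore differ by a constant. The constant is $0$, because both satisfy
$v(z)+v(-z)-2z\to0$ as $z\to\infty$. For $u_{D(\mu)}$ this follows from
\eqref{eq:asymptote}, and for $u_\nu^\circ$ from \eqref{eq:asymptote} and
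\eqref{eq:sandwich} with any $Y\sim\nu$. Thus $u_{D(\mu)}=u_\nu^\circ$, and
Lemma~\ref{lem:conjugate} gives $u_{T(\mu)}=u_{D(\mu)}^\circ=u_\nu^{\circ\circ}$.

\smallskip
\emph{Step 4: proof of} (ii).
Choose $z\in(D(x),D(x'))$ and let $y:=g(z)$. By \eqref{eq:switch} we have
$y\in[T(x),T(x')]$ and $(T-y)(D-z)\ge0$ on $\R$. Lemma~\ref{lem:triangle} and (i)
yield
\[
 u_{T(\mu)}(y)=u_\mu(y+z)-u_{D(\mu)}(z)=u_\mu(y+z)-f_z(y)=u_\nu(y).\qedhere
\]
\end{proof}

\section{Maximality, optimality and the geometric characterization}

From now on $T$ and $D$ are the maps \eqref{eq:T}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be admissible, and let $(X,Y)$ be any pair with $X\sim\mu$ and
$u_Y\le u_\nu$. By \eqref{eq:galois}, Theorem~\ref{thm:construction}(i) and
Lemma~\ref{lem:conjugate},
\begin{align}
 u_{T(\mu)}&=u_\nu^{\circ\circ}\le u_\nu,\label{eq:admissible}\\
 u_{S(\mu)}&=u_{S(\mu)}^{\circ\circ}\le u_\nu^{\circ\circ}=u_{T(\mu)},
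 \label{eq:maximal}\\
 u_{D(\mu)}&=u_\nu^\circ\le u_Y^\circ\le u_{X-Y}.\label{eq:optimal}
\end{align}
In view of \eqref{eq:order}, the first line says that $T$ is admissible and the
second that it is maximal. The third gives
$\int\theta(x-T(x))\,\mu(dx)\le\E\,\theta(X-Y)$ for every convex $\theta$. Hence
$T(\mu)$ is optimal, and $V_\theta(\mu,\nu)=\int\theta(x-T(x))\,\mu(dx)$.

If $S$ is also maximal, then $S(\mu)=T(\mu)$. For each rational $t$ the sets
$\{S>t\}$ and $\{T>t\}$ then have the same $\mu$-measure, and one contains the
other because $S$ and $T$ are increasing. So $S=T$ $\mu$-a.s.

Finally, let $\theta$ be strictly convex, let $V_\theta(\mu,\nu)<\infty$, and let
$\eta$ be optimal. The cost $\theta(x-y)$ is continuous and has an affine minorant,
so some pair $(X,Y)$ attains $W_\theta(\mu,\eta)$ \cite[Theorem 4.1]{Villani}. The
midpoint $Y':=\frac12(Y+T(X))$ satisfies
$u_{Y'}\le\frac12(u_\eta+u_{T(\mu)})\le u_\nu$, and therefore
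\[
 V_\theta(\mu,\nu)\le\E\,\theta(X-Y')
 \le\tfrac12\E\,\theta(X-Y)+\tfrac12\E\,\theta(X-T(X))=V_\theta(\mu,\nu).
\]
Strict convexity forces $Y=T(X)$ a.s., so $\eta=T(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
If $I$ is an irreducible interval of $(T(\mu),\nu)$, then $D$ is constant on
$T^{-1}(I)$ by Theorem~\ref{thm:construction}(ii). This is the first assertion.

For the converse put $R:=\id-S$. There are only countably many irreducible
intervals $I$ of $(S(\mu),\nu)$, so we can choose $\Gamma$ with $\mu(\Gamma)=1$
such that $R$ is constant on each set $\Gamma\cap S^{-1}(I)$. We claim that
$u_{R(\mu)}\le u_\nu^\circ$. Fix $z$ and let
\[
 A:=\Gamma\cap\{R\le z\},\qquad B:=\Gamma\cap\{R>z\}.
\]
If $A$ or $B$ is empty, then $u_{R(\mu)}(z)=|z-m|\le u_\nu^\circ(z)$ by
\eqref{eq:sandwich}, since $R(\mu)$ has mean $m$. Otherwise $A$ lies to the left of
$B$, and $J:=[\sup S(A),\inf S(B)]$ is a non-empty compact interval. An open
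interval containing $J$ meets both $S(A)$ and $S(B)$, so by the choice of $\Gamma$
it is not irreducible. Hence $u_{S(\mu)}(y)=u_\nu(y)$ for some $y\in J$. As
$(S-y)(R-z)\ge0$ on $\Gamma$, Lemma~\ref{lem:triangle} gives
\[
 u_{R(\mu)}(z)=u_\mu(y+z)-u_\nu(y)\le u_\nu^\circ(z),
\]
which proves the claim. Taking conjugates,
$u_{S(\mu)}=u_{R(\mu)}^\circ\ge u_\nu^{\circ\circ}=u_{T(\mu)}$. Thus $S$ is
maximal, and $S=T$ $\mu$-a.s.\ by Theorem~\ref{thm:main}.
\end{proof}

\section{Application to the reverse problem}

The main results are now proved. It remains to derive Theorem~\ref{thm:reverse},
for which we keep the notation of Section~\ref{sec:construction}.

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Put $\rho:=D(\mu)$. Let $Y^*$ and $Z^*$ be the quantile functions of $\nu$ and
$\rho$, viewed as random variables on $(0,1)$, and let $\nu^*$ be the law of
$X^*:=Y^*+Z^*$. Both summands are increasing, so $Y^*$ is an increasing
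$1$-Lipschitz function of $X^*$. Extend this function to a monotone contraction
$S^*$ on $\R$. By \eqref{eq:split},
\[
 u_{\nu^*}(x)=u_\nu(S^*(x))+u_\nu^\circ(x-S^*(x))\ge u_\mu(x),
\]
so $\nu^*\ge_c\mu$.

\smallskip
\emph{Optimality and minimality.}
Let $X\sim\eta\ge_c\mu$, $Y\sim\nu$ and $Z:=X-Y$. By Lemma~\ref{lem:triangle},
\begin{equation}\label{eq:reverse}
 u_Z(z)\ge u_\eta(y+z)-u_\nu(y)\ge f_z(y),\qquad y,z\in\R.
\end{equation}
Hence $u_Z\ge u_\rho$ and $\E\,\theta(Z)\ge\int\theta\,d\rho=V_\theta(\mu,\nu)$,
with equality for the pair $(X^*,Y^*)$. If $Y=S(X)$ for a monotone contraction $S$,
then Lemma~\ref{lem:triangle} also gives $\eta\ge_c\nu^*$, because
\[
 u_\eta(x)=u_\nu(S(x))+u_Z(x-S(x))\ge u_\nu(S(x))+u_\rho(x-S(x))\ge u_{\nu^*}(x).
\]

\smallskip
\emph{The map.}
We claim that $Z\sim\rho$ implies $Z=D(X)$ and $Y=T(X)$ a.s. Fix $z$. If $g(z)$ is
finite, then \eqref{eq:reverse} holds with equality at $y=g(z)$, so almost surely
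\[
 Z>z\ \Longrightarrow\ Y\ge g(z),\qquad\quad Z<z\ \Longrightarrow\ Y\le g(z).
\]
If $g(z)=\pm\infty$, then $u_Z(z)=\pm(z-m)$, so $\pm(z-Z)\ge0$ a.s.\ and the same
implications hold. Thus, almost surely, $z+g(z)<X$ for all rational $z<Z$ and
$z+g(z)>X$ for all rational $z>Z$. By \eqref{eq:T} this proves the claim.

In particular $T(\nu^*)=\nu$ and $D(\nu^*)=\rho=D(\mu)$. Subtracting
\eqref{eq:split} for $\mu$ from \eqref{eq:split} for $\nu^*$, we get
\[
 u_{\nu^*}(x)-u_\mu(x)=u_\nu(T(x))-u_{T(\mu)}(T(x)).
\]
So $T$ maps each irreducible interval of $(\mu,\nu^*)$ into one of $(T(\mu),\nu)$,
and therefore has slope $1$ on it.

\smallskip
\emph{Uniqueness.}
Let $\theta$ be strictly convex, and let $(X,Y)$ attain
$W_\theta(\eta,\nu)=V_\theta(\mu,\nu)<\infty$. Since $u_\rho\le u_Z$, Strassen's
theorem \cite{Strassen} provides a one-step martingale from $\rho$ to the law of
$Z$. Equality holds in Jensen's inequality for $\theta$ along this martingale, so
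$Z\sim\rho$. By the claim, $T(\eta)=\nu$ and $D(\eta)=\rho$. As $T$ and $D$ are
increasing, the quantile function $Q$ of $\eta$ satisfies
$Q=T(Q)+D(Q)=Y^*+Z^*$ a.e. Hence $\eta=\nu^*$.
\end{proof}

\end{document}
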